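\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sh}{sh}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Rigid Hirzebruch Genera:\\ One Manifold Forces Ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rigidity equation of a stably complex manifold $M$ with a torus action and
isolated fixed points is
\[
 \sum_{P}\varepsilon_P\prod_{w\in W_P}\frac1{f(w(z))}=c,
\]
where $\varepsilon_P$ and $W_P$ are the sign and the weights of a fixed point $P$,
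and $f(x)=x+\cdots$ is the exponential of a genus. For $M=\CC P^{n-1}$ it is the
Hirzebruch functional equation. Such equations have been solved for particular
manifolds. We prove converses to the rigidity theorems that hold in all dimensions
and need only one manifold and a torus of rank two.

We call a genus integral if its values lie in a finitely generated ring. A GKM
manifold is essential unless its equation has one of two obvious
infinite-dimensional families of solutions. It is nondegenerate if finitely many
explicit sums over its fixed points are nonzero. Elliptic functions are allowed to
degenerate. We prove:

\begin{thm*}{\bf\ref{TB}.}
A series is an elliptic function if and only if its genus is integral and is rigid
on at least one essential GKM manifold.
\end{thm*}

\begin{thm*}{\bf\ref{TA}.}
If a complex genus is rigid on one nondegenerate GKM manifold, then its exponential
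is an elliptic function.
\end{thm*}

As an application we solve the Hirzebruch functional equation for all $n\geqslant3$,
assuming only that it holds on one two-dimensional plane in general position.
\end{abstract}

\maketitle

\section{Introduction}

This work is about the reason why rigid genera are given by elliptic functions.

A complex genus is a ring homomorphism $\varphi\colon\Omega^U\to\CC$. It is
determined by its exponential $f(x)=x+\cdots\in\CC[[x]]$. Let $M$ be a closed stably
complex manifold with an action of a torus $T$ of rank $r$. The genus is \emph{rigid}
on $M$ if the equivariant genus $\varphi^T(M)\in\CC[[z_1,\dots,z_r]]$ is constant.
Equivalently, $\varphi$ is multiplicative in bundles with fiber $M$ and structure
group $T$ \cite[Theorem 9.3.6]{BP}. For isolated fixed points the localization
formula \cite[Theorem 9.4.3]{BP} turns this into the \emph{rigidity equation}
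\begin{equation}\label{rig}
 \sum_{P\in M^T}\varepsilon_P\prod_{w\in W_P}h(w(z))=c,\qquad h=1/f .
\end{equation}
For $\CC P^{n-1}$ one gets the Hirzebruch functional equation
\begin{equation}\label{Hfe}
 \sum_{i=1}^n\prod_{j\ne i}h(z_j-z_i)=c .
\end{equation}

Elliptic genera are rigid on large classes of manifolds \cite{BT,HBJ,Kr}. The known
converse statements characterize genera that are rigid or multiplicative on such a
class, or are invariant under flops \cite{Oc,To,BF,BPR,Mu,Ch,We}. They rest on
computations with specially chosen manifolds. For instance, Chernykh \cite{Ch}
characterizes the Krichever genus using $S^6$ and one manifold of dimension $10$.

For \eqref{Hfe} with $n\geqslant3$, Buchstaber and Bunkova \cite{BB} showed that the
solutions form a finite-dimensional variety, and Netay \cite{Ne} found the solutions
among Krichever functions. Bunkova \cite{Bu} found all solutions for $n\leqslant6$
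and stated a conjecture for general $n$.

We study \eqref{rig} for a general manifold. Throughout, a meromorphic function is
called \emph{elliptic} if it is doubly periodic, or rational in $e^{\lambda x}$, or
rational in $x$. Our method is arithmetic and has three steps. First, rigidity on an
essential manifold makes $f$ meromorphic in $\CC$. Second, an integral genus with
such an exponential is elliptic. Third, rigidity on a nondegenerate manifold makes
the genus integral. The second step is a version of the algebraicity criteria of
D.~and G.~Chudnovsky \cite{CC}, Andr\'e \cite{An} and Bost \cite{Bo}. The main new
points are the first and the third steps.

The hypotheses cannot simply be dropped. We show that abelian functions of any genus
solve the rigidity equations of some essential manifolds. For a genus that is not
integral and an essential manifold that is degenerate, we obtain only meromorphy.

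The sections are arranged in the following way.

Section \ref{S2} contains the definitions and examples. Section \ref{S3} carries out
the first step.

Section \ref{S4} carries out the second step. It also gives a converse theorem for
arbitrary torus actions, with no condition on the fixed points (Theorem \ref{TC}).

In Section \ref{S5} we construct manifolds on which a given genus is rigid and prove
Theorem~\ref{TB}. Section \ref{S6} carries out the third step and proves Theorem
\ref{TA}.

In Section \ref{S7} we apply this to equation \eqref{Hfe} restricted to a plane.

\section{Essential and nondegenerate manifolds}\label{S2}

Manifolds have real dimension $2\nu>0$ and need not be connected. Weights are
integral linear forms in $z$. We call $M$ a \emph{GKM manifold} if its fixed points
are isolated, the weights at each of them are pairwise non-proportional, and
proportional weights at different points agree up to sign. The last condition is not
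usually included. All three hold for quasitoric manifolds and for almost complex
homogeneous spaces of positive Euler characteristic.

Let $W$ contain one form from each pair $\pm w$, where $w$ runs over the weights.
Set $m=|W|$ and
\[
 e_P=\varepsilon_P\prod_{w\in W_P}w,\qquad
 A_w=\sum_{P:\,w\in W_P}\frac1{e_P},\qquad
 A_\alpha^\pm=A_\alpha\pm A_{-\alpha}\quad(\alpha\in W).
\]

\begin{dfn}
Take independent variables $Y_\alpha$, $\alpha\in W$, and set
\[
 \Pi_\pm=\sum_P\varepsilon_P\prod_{w\in W_P}\Big(\frac1w+Y_w\Big),
 \qquad\text{where } Y_{-\alpha}=\pm Y_\alpha .
\]
A GKM manifold is \emph{essential} if $\Pi_+\ne0$ and $\Pi_-\ne0$.
\end{dfn}

If $\Pi_+=0$, then every $h$ with $h-1/x$ even solves \eqref{rig}. If $\Pi_-=0$,
then every odd $h$ solves it, with $c=0$. For an almost complex manifold with fixed
points, the terms of top degree in $Y$ show that $\Pi_+\ne0$. So an almost complex
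GKM manifold with a nonzero Pontryagin number is essential.

\begin{dfn}
For integers $d\geqslant1$ and $s$, and independent vectors $z,z'$, set
\[
 B_{d,s}=\sum_P\frac1{e_P(z)}\sum_{w\in W_P}w(z')^d\,w(z)^s
 =\sum_{\alpha\in W}\alpha(z')^d\alpha(z)^sA^\pm_\alpha(z),\qquad \pm=(-1)^{d+s}.
\]
A GKM manifold is \emph{nondegenerate} if $B_{d,s}\ne0$ for all $(d,s)\ne(1,-1)$.
\end{dfn}

Differentiating the localization identity $\sum1/e_P=0$ shows that $B_{1,-1}=0$
always. In Section \ref{S6} we give the topological meaning of nondegeneracy and see
that only finitely many $B_{d,s}$ have to be checked.

\begin{lem}\label{Less}
If $M$ is nondegenerate, then for each sign some $A^\pm_\alpha$ is nonzero, and $M$
is essential.
\end{lem}

\begin{proof}
The first claim follows from $B_{1,0}\ne0$ and $B_{1,1}\ne0$. The coefficient of the
monomial $Y_\alpha$ in $\Pi_\pm$ is $\alpha A_\alpha^\mp$.
\end{proof}

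One invariant sphere can guarantee nondegeneracy.

\begin{lem}\label{Ledge}
Let $M$ be an almost complex GKM manifold in which $\pm\theta$ occurs at exactly two
fixed points, with weights $\theta,\beta_j$ and $-\theta,\beta_j-k_j\theta$, where
$1\leqslant j<\nu$. Suppose that $2+\sum k_j\ne0$, and that $\sum k_j\beta_j^s$ is
not identically zero on the hyperplane $\theta=0$ for $s=-1$ and for each
$s\geqslant1$. Then $M$ is nondegenerate.
\end{lem}

\begin{proof}
The operator $\sum z_i\,\partial/\partial z_i'$ takes $B_{d,s}$ to $dB_{d-1,s+1}$.
So it is enough to consider $B_{2,-2}$ and $B_{1,s}$ with $s\ne-1$. We show that
each has a pole along $\theta(z)=0$.

The residue of $B_{1,s}$ is $\theta(z')\sum k_j\beta_j^s/\prod\beta_j$ for
$s\geqslant1$, and $\theta(z')(2+\sum k_j)/\prod\beta_j$ for $s=0$. Let
$s\leqslant-2$. Along the hyperplane $A_\theta^-$ has a pole, and $A_\theta^+$
restricts to $-\sum k_j\beta_j^{-1}/\prod\beta_j\ne0$. Hence the term
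$\alpha=\theta$ has a pole of order at least two. The other terms have at most
simple poles.
\end{proof}

For example, a smooth complete toric variety is nondegenerate if it has an invariant
curve with nonzero anticanonical degree and nontrivial normal bundle whose weight
occurs on no other invariant curve. Indeed, here the $\beta_j$ are linearly
independent modulo $\theta$. On the other hand, $M$ is degenerate if the sum of the
weights is the same at all fixed points, as for connected $SU$-manifolds. It is also
degenerate if its fixed point data are symmetric under $w\mapsto-w$, as for
quadrics.

\section{Meromorphic continuation of series solutions}\label{S3}

A series is \emph{differentially algebraic} if it satisfies a nontrivial algebraic
differential equation. Automorphisms $\sigma$ of the field $\CC$ act on series
coefficientwise. Let $\cM\subset\CC((x))$ consist of the differentially algebraic
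series $y$ such that every $y^\sigma$ converges near zero and extends
meromorphically to $\CC$. It is a field, stable under $d/dx$ and under $x\mapsto cx$
for $c\in\QQ^*$.

The first lemma uses Abel's method of elimination.

\begin{lem}\label{LD}
Let $y,y_1,\dots,y_l\in\CC((x))$. Let $\theta,\beta_1,\dots,\beta_l$ be nonzero
linear forms, with no $\beta_i$ proportional to $\theta$. If $y(\theta)$ is a
rational function of the $y_i(\beta_i)$, then $y$ is differentially algebraic.
\end{lem}

\begin{proof}
Let $E$ be the field of fractions of $\CC[[z]]$. In the space of K\"ahler
differentials of $E/\CC$ we have a relation
\[
 \sum_{j\leqslant k}b_j\,d\big(y^{(j)}(\theta)\big)
 =\sum_{i,j}a_{ij}\,d\big(y_i^{(j)}(\beta_i)\big),\qquad a_{ij},b_j\in E,\quad b_k\ne0,
\]
at first with $k=0$. A directional derivative $\partial$ acts on differentials by
$\partial(a\,db)=\partial a\,db+a\,d(\partial b)$.

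Choose $\partial$ with $\partial\beta_1=0$ and $\partial\theta=1$. Divide the
relation by a nonzero $a_{1j}$ and apply $\partial$. The result has the same form,
with $k+1$ in place of $k$ and with fewer terms having $i=1$. In this way we remove
all terms with $i=1$, then those with $i=2$, and so on. An index that has been
removed does not return. In the end the differentials of the $y^{(j)}(\theta)$ are
linearly dependent, so these series are algebraically dependent.
\end{proof}

The second lemma concerns multiplication formulas of Poincar\'e type. It uses
Maillet's theorem \cite{Ma}: the $k$th coefficient of a differentially algebraic
power series is bounded by $(Ck^s)^k$, $k\geqslant1$, for some positive $C$ and $s$.

\begin{lem}\label{LP}
Let $y_1,\dots,y_l\in\CC((x))$ be differentially algebraic. Suppose that each of them
is a rational function of finitely many series $y_j(cx)$ with
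$0<|c|\leqslant\gamma<1$. Then they converge near zero and extend meromorphically to
$\CC$.
\end{lem}

\begin{proof}
Meromorphy in $|x|<R$ implies meromorphy in $|x|<R/\gamma$, so only convergence needs
a proof. Write the relations as $Q_iy_i-P_i=0$, where $P_i$ and $Q_i\ne0$ are
polynomial expressions in the $y_j(cx)$. Put $y_j=p_j+x^J\eta_j$ with Laurent
polynomials $p_j$ and $\eta_j\in x\CC[[x]]$.

For large $J$ the order of $Q_i$ does not change when $y$ is replaced by $p$. The
orders at $p$ of all partial derivatives of $Q_iy_i-P_i$ are bounded below
independently of $J$. Fix a large $J$, expand about $p$, and divide by $x^JQ_i(p)$.
We get
\begin{equation}\label{eta}
 \eta_i(x)=g_i(x)+\sum_{j,c}a_{ijc}(x)\,\eta_j(cx)+xH_i .
\end{equation}
Here $g_i$ and $a_{ijc}$ are rational functions, with poles of order at most $b$ at
zero, say. Each $H_i$ is a polynomial in $\eta_i(x)$ and the $\eta_j(cx)$ whose
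coefficients are rational functions regular at zero.

For $0<\epsilon\leqslant1$ and small $\rho>0$ set
\[
 \Big\|\sum_{k\geqslant0}u_kx^k\Big\|=\sum|u_k|\,\rho^ke^{-\epsilon k^{3/2}},
 \qquad X=\sum_i\|\eta_i\| .
\]
This norm is submultiplicative. By Maillet's theorem, for fixed $\epsilon$ the number
$X$ is finite, is continuous in $\rho$, and tends to zero with $\rho$.

Let $\pi$ discard the nonpositive powers of $x$, and apply it to \eqref{eta}. All
constants below are independent of $\epsilon$ and $\rho$. For $k\geqslant1$ we have
\[
 \|\pi(a_{ijc}\,c^kx^k)\|\leqslant
 C\gamma^k\rho^{\max(1,k-b)}e^{-\epsilon k^{3/2}+2b\sqrt k}.
\]
Put $k_0=C_1\log(1/\rho)$ with $C_1$ large. Through the linear terms of \eqref{eta},
the monomials of the $\eta_j$ of degree $k\geqslant k_0$ then contribute at most
$X/2$ in total. By Maillet's theorem those of degree $k<k_0$ contribute at most
\[
 C_2\sum_{k\geqslant1}\big(C_3k_0^s\rho^{1/(b+1)}\big)^k,
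\]
which tends to zero with $\rho$. The remaining terms contribute at most
$C_4\rho(1+X)^{C_5}$.

Hence there is $\rho_0$, independent of $\epsilon$, such that $X\ne1$ for
$\rho\leqslant\rho_0$. By continuity $X<1$ at $\rho_0$. Letting $\epsilon\to0$ proves
convergence.
\end{proof}

Let $\cK\subset\CC((x))$ be a field that contains $\CC$ and is stable under
$x\mapsto cx$, $c\in\QQ^*$. Let $W$ be any finite set of pairwise non-proportional
nonzero integral linear forms. On the tensor product $\bigotimes_{\alpha\in W}\cK$
over $\CC$ define
\[
 \ev\big(\otimes_\alpha y_\alpha\big)=\prod_\alpha y_\alpha(\alpha(z)).
\]
The next lemma says that every identity between such products follows from
identities between meromorphic functions.

\begin{lem}\label{Lmain}
If $\ev(t)=0$, then $\ev\big((\otimes_\alpha\delta_\alpha)t\big)=0$ for all
$(\cK\cap\cM)$-linear maps $\delta_\alpha\colon\cK\to\cK$.
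\end{lem}

\begin{proof}
Let $0\ne t\in\bigotimes V_\alpha$ with finite-dimensional subspaces
$V_\alpha\subset\cK$. We use induction on $\sum\dim V_\alpha$. Multiplying one tensor
factor by a nonzero element of $\cK$ changes neither the hypothesis nor the
conclusion. So we assume $1\in V_\alpha$ for all $\alpha$.

For $\theta\in W$ take a basis $y_0=1,y_1,\dots,y_l$ of $V_\theta$. Write
$t=\sum y_i\otimes t_i$ and $F_i=\ev(t_i)$. Suppose that
$\sum_{i\geqslant1}\kappa_i(\theta(z))F_i(z)=0$ with $\kappa_i\in\cK$ not all zero,
say $\kappa_l=1$. Put $t'=\sum_{i\geqslant1}\kappa_i\otimes t_i$. Both $t'$ and
$t-y_lt'$ lie in the kernel of $\ev$. Each needs a space of dimension at most $l$ in
the factor $\theta$, so we are done by induction.

Now suppose that there is no such relation for any $\theta$. We prove that all
$V_\alpha\subset\cM$. This suffices, since then $\delta_\alpha y=y\,\delta_\alpha1$
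on $V_\alpha$.

Fix $\theta$ with $l\geqslant1$. Let $U$ be a nonempty open subset of the real
hyperplane $\theta=1$ on which no $\alpha$ vanishes. The vectors
$(F_i(x\xi))_{i\geqslant1}$, for rational $\xi\in U$, span $\cK^l$. Otherwise a
relation as above would hold on all these lines, and hence identically, as one sees
from its homogeneous components. Choose $\xi_1,\dots,\xi_l$ giving a basis. Cramer's
rule for the equations $F_0(x\xi_j)+\sum_{i\geqslant1}y_i(x)F_i(x\xi_j)=0$ gives
\begin{equation}\label{cramer}
 V_\theta\subset\CC\big(y(\alpha(\xi_j)x):\ \alpha\ne\theta,\ y\in V_\alpha,\
 1\leqslant j\leqslant l\big).
\end{equation}
The determinant stays nonzero if we replace $(x\xi_1,\dots,x\xi_l)$ by the general
point of the linear space $\theta(z^{(1)})=\dots=\theta(z^{(l)})$. So Cramer's rule
on this space and Lemma \ref{LD} show that the elements of $V_\theta$ are
differentially algebraic.

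Let $\cF_\tau$ be the field generated over $\CC$ by all $y(cx)$ with
$y\in\bigcup V_\alpha$, $c\in\QQ$, $0<|c|<\tau$. Put
$\tau_\alpha=\inf\{\tau>0:V_\alpha\subset\cF_\tau\}$. Suppose that some
$\tau_\alpha$ is positive. For a generic real $\xi$ the maximum of
$\tau_\alpha|\alpha(\xi)|$ is attained only once. So there are $\theta$ with
$\tau_\theta>0$ and a set $U$ as above on which
$\tau_\alpha|\alpha(\xi)|<\tau_\theta$ for all $\alpha\ne\theta$. Then
\eqref{cramer} gives $V_\theta\subset\cF_\tau$ for some $\tau<\tau_\theta$, a
contradiction.

Thus all $\tau_\alpha$ vanish, and Lemma \ref{LP} applies to a basis of
$\sum V_\alpha$. The numbers $c$ are rational, so it also applies after any
automorphism of $\CC$.
\end{proof}

\begin{thm}\label{TM}
For an essential GKM manifold, every series solution $f$ of \eqref{rig} lies in
$\cM$. In particular, it converges and extends to a meromorphic function in $\CC$.
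\end{thm}

\begin{proof}
Take $\cK=\CC((x))$ and suppose $h\notin\cM$. If $1,h(x),h(-x)$ are linearly
independent over $\cM$, put $\kappa=1$. Otherwise write $h(-x)=\kappa h(x)+\kappa_1$
with $\kappa,\kappa_1\in\cM$. Applying this twice gives $\kappa(x)\kappa(-x)=1$.

In both cases $\kappa(0)=\pm1$, and there is an $\cM$-linear map $\delta$ taking
$1,h(x),h(-x)$ to $0,1,\kappa$. Apply Lemma \ref{Lmain} to \eqref{rig} with
$\delta_\alpha=\mathrm{id}+Y_\alpha\delta$, $Y_\alpha\in\CC$. We find that
\eqref{rig} remains true, identically in $Y$, after the substitution
\[
 h(\alpha)\mapsto h(\alpha)+Y_\alpha,\qquad
 h(-\alpha)\mapsto h(-\alpha)+\kappa(\alpha)Y_\alpha .
\]
Give $z$ degree $1$ and $Y$ degree $-1$. The component of degree $-\nu$ of this
identity is $\Pi_\pm=0$, a contradiction.
\end{proof}

An inessential manifold has divergent solutions, so the hypothesis is necessary.

\section{Integral solutions}\label{S4}

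\begin{dfn}
A genus $\varphi$ is \emph{integral} if $\varphi(\Omega^U)$ lies in a finitely
generated subring of $\CC$.
\end{dfn}

Integer-valued genera are examples. The ring $\varphi(\Omega^U)$ is generated by the
coefficients of the formal group law $f(f^{-1}(u_1)+f^{-1}(u_2))$. We also use
Mishchenko's formula (see \cite[Appendix E]{BP} for both facts):
\begin{equation}\label{mish}
 G(f(x))=1/f'(x),\qquad G(u)=\sum_{k\geqslant0}\varphi(\CC P^k)u^k .
\end{equation}

For number fields the next lemma is due to Sibuya and Sperber \cite{SS}. We need
transcendental coefficients, so we include a proof. The count at its end is that of
the Siegel--Bryuno small divisor lemma.

\begin{lem}\label{LS}
Let $K$ be a finite extension of $\QQ(t)=\QQ(t_1,\dots,t_d)$. Let $v$ be a real
valuation of $K$ that is trivial on $\QQ$ or extends the $p$-adic Gauss valuation of
$\QQ(t)$. If $y=\sum y_kx^k\in K[[x]]$ is differentially algebraic, then
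$v(y_k)\geqslant-Ck$ for some $C$ and all $k\geqslant1$.
\end{lem}

\begin{proof}
Put $\vartheta=x\,d/dx$. Take an equation $Q(x,y,\vartheta y,\dots)=0$ over $K$ of
least total degree in the $\vartheta^iy$. The partial derivatives of $Q$ in these
variables do not all vanish at $y$. Let $\mu$ be the least of their orders. Write
$y$ as a polynomial plus $x^J\eta$, with $\eta\in xK[[x]]$ and $J>\mu$ large. After
division by $x^{J+\mu}$ the equation becomes
\[
 L(\vartheta)\eta=xH(x,\eta,\vartheta\eta,\dots),
\]
where $L,H$ are polynomials over $K$ and $L(j)\ne0$ for all integers $j\geqslant1$.

By iteration, the coefficient $\eta_k$ is a sum of terms indexed by rooted trees.
Each vertex has a positive integer size greater than the sum of the sizes of its
children, and the root has size $k$. So there are at most $k$ vertices. A term is an
integer times a product over the vertices, where a vertex of size $j$ contributes a
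coefficient of $H$ divided by $L(j)$. It remains to bound the sum of $v(L(j))$ over
the vertices by $Ck$.

If $v$ is trivial on $\QQ$, then $v(L(j))$ is bounded. Indeed, the reduction of a
suitable multiple of $L$ is a nonzero polynomial in characteristic zero.

Now let $v(p)=1$. Take the norm of $L$ to $\QQ(t)$, clear denominators, and let
$L_0\in\ZZ[j]$ be a nonzero coefficient of a monomial in $t$. The conjugates of
$L(j)$ have valuations bounded below, so $v(L(j))\leqslant C+v(L_0(j))$. Vertices of
bounded size contribute $O(k)$, so we consider only $j\geqslant j_0\geqslant2$, where
$j_0$ exceeds the integer roots of $L_0$. It suffices to bound $\sum v(j-\lambda)$
for each root $\lambda\in\overline{\QQ}_p$ of $L_0$. We have
$v(j-\lambda)\leqslant v(L_0(j))+C\leqslant C'\log j$.

For an integer $e\geqslant1$, mark the vertices with $j\geqslant j_0$ and
$v(j-\lambda)\geqslant e$. Their sizes are congruent modulo $p^e$ and are at least
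$r_e=\min(p^e,\exp(e/C'))$. From the size of each marked vertex subtract the sizes of
its nearest marked descendants. These differences are positive, and their sum is at
most $k$. The difference is at least $r_e$ when there is at most one such descendant.
Vertices with two or more are no more numerous than vertices with none. So at most
$2k/r_e$ vertices are marked, and
$\sum v(j-\lambda)\leqslant k+\sum_e2k/r_e=O(k)$.
\end{proof}

Over a number field the next theorem follows from \cite{SS} and the criteria of
\cite{CC,An}. We give a direct proof with an interpolation determinant in the manner
of M.~Laurent.

\begin{thm}\label{Talg}
If $\varphi$ is integral and $f\in\cM$, then $f$ is elliptic.
\end{thm}

\begin{proof}
We show that $G$ is algebraic. By \eqref{mish}, $f$ and $f'$ are then algebraically
dependent over $\CC$. By the theorem of Briot and Bouquet (see \cite{ELN}), a
meromorphic function in $\CC$ with this property is elliptic.

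Let $R\supset\varphi(\Omega^U)$ be a finitely generated ring. Let $K$ be its field of
fractions, and $t=(t_1,\dots,t_d)$ a transcendence basis of $K$. Suppose that $G$ is
transcendental.

For $D\geqslant2$ the $L=D^2$ series $u^iG^j$, $0\leqslant i,j<D$, are linearly
independent over $K$. Their span has a basis of the form $u^{k_l}+\cdots$ with
$k_1<\dots<k_L$. The determinant of the matrix expressing the $u^iG^j$ in this basis
is
\[
 \Delta_D=\det\big([u^{k_l}]\,u^iG^j\big)\in R\setminus\{0\}.
\]
Put $\Sigma_D=\sum k_l\geqslant L(L-1)/2$.

\emph{Upper bound.} Let $\sigma\colon K\to\CC$ be an embedding. It extends to an
automorphism of $\CC$, so $g=f^\sigma$ is meromorphic. Given $\rho>0$, choose a
polynomial $E$ with $E(0)=1$ such that $Eg$ and $E/g'$ are holomorphic in
$|x|\leqslant\rho$. Substituting $u=g(x)$ and multiplying by $E^{2D}$ preserves the
form of the above basis. Hence
\[
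 \sigma\Delta_D=\det\big([x^{k_l}]\,E^{2D}g^i(g')^{-j}\big).
\]
Cauchy's inequalities give $|\sigma\Delta_D|\leqslant L!\,C^{DL}\rho^{-\Sigma_D}$,
with $C$ independent of $D$. As $\rho$ is arbitrary,
\begin{equation}\label{small}
 |\sigma\Delta_D|^{1/\Sigma_D}\to0\qquad(D\to\infty).
\end{equation}

\emph{Lower bound.} Choose a nonzero $\delta\in\ZZ[t]$ such that all elements of $R$
are integral over $\ZZ[t,1/\delta]$. Consider the valuation $-\deg$ of $\QQ(t)$ and
the valuations given by the irreducible factors of $\delta$ in $\ZZ[t]$. They have
finitely many extensions $v$ to $K$, and Lemma \ref{LS} applies to $f$ for each of
them. The coefficients of $G$ are weighted homogeneous integer polynomials in those
of $f$. So $v(\varphi(\CC P^k))\geqslant-Ck$ and $v(\Delta_D)\geqslant-C\Sigma_D$.
For a suitable integer $C_1$, therefore,
\[
 Q_D=\delta^{C_1\Sigma_D}\,\mathrm{Norm}_{K/\QQ(t)}\Delta_D
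\]
is a nonzero polynomial in $\ZZ[t]$ of degree $O(\Sigma_D)$.

By \eqref{small}, $|Q_D(\tau)|^{1/\Sigma_D}\to0$ at every $\tau\in\CC^d$ with
algebraically independent coordinates. By Baire's theorem these functions are
uniformly bounded on some polydisc. By the degree bound and Cauchy's inequalities
they are then uniformly bounded on the torus $|\tau_i|=1$. Fatou's lemma shows that
the mean of $\Sigma_D^{-1}\log|Q_D|$ over this torus tends to $-\infty$. But a
nonzero integer polynomial has Mahler measure at least one. This is a contradiction.
\end{proof}

Now let $M$ be any stably complex $T$-manifold. Localization at the fixed components
writes $\varphi^T(M)$ as a polynomial in the series $h^{(j)}(k\alpha(z))$. Here
$k\in\ZZ\setminus\{0\}$, and $\alpha$ runs over finitely many pairwise
non-proportional primitive forms. We say that rigidity \emph{reduces to one variable}
if the identity $\varphi^T(M)=c$ remains true when the $\alpha(z)$ are replaced by
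independent variables.

\begin{thm}\label{TC}
Let an integral genus be rigid on a stably complex $T$-manifold, and suppose that
this rigidity does not reduce to one variable. Then its formal group law is
isomorphic, over a finitely generated ring, to one with an elliptic exponential.
\end{thm}

\begin{proof}
Let $\cK$ be generated over $\CC$ by the $h^{(j)}(cx)$, $c\in\QQ^*$. By assumption
$\ev$ has a nonzero kernel. If $\cK\cap\cM=\CC$, then Lemma \ref{Lmain} applies to
all linear functionals $\delta_\alpha\colon\cK\to\CC$ and shows that the kernel is
zero. So there is a nonconstant $y\in\cK\cap\cM$.

After rescaling $x$, we may assume that $y$ is rational in the $h^{(j)}(kx)$ with
integer $k$. After subtracting a constant, we may assume that its order $l$ at zero
is nonzero. Then $\tilde f=ly/y'=x+\cdots$ lies in $\cM$.

The series $f(kx)$ and $f'(x)$ are power series in $u=f(x)$ over
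$\varphi(\Omega^U)$. Hence $\tilde f$ is a power series $u+\cdots$ over a finitely
generated ring. This series is an isomorphism onto the formal group law with
exponential $\tilde f$. So the genus of $\tilde f$ is integral, and Theorem
\ref{Talg} applies to it.
\end{proof}

\section{Abelian functions solutions}\label{S5}

\begin{thm}\label{Tab}
Let $f(x)=x+\cdots$ be the restriction of a rational function on a commutative
complex algebraic group to a one-parameter subgroup. Then the genus of $f$ is rigid
on some essential GKM manifold with an action of $T^2$.
\end{thm}

\begin{proof}
Let $y(x)$ be the subgroup, written in affine coordinates near the identity. Then
$h(x)=H(y(x))$ and $y(x+x')=R(y(x),y(x'))$. Here $H$ and $R$ are rational, and $R$ is
regular at $(y(0),y(0))$.

For large $L$ choose a set $A$ of $L$ integer points in $[1,L^4]^2$ such that no two
segments joining them have the same direction. This can be done point by point,
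since each new point has to avoid at most $L^3$ lines. A subset $S\subset A$ with
$\nu+1$ elements, $\nu\geqslant2$, defines a linear action on $\CC P^\nu$. Denote
this manifold by $M_S$. Its equivariant genus is
\[
 F_S=\sum_{a\in S}\ \prod_{b\in S,\,b\ne a}h\big((b-a)(z)\big).
\]

Each vector $b-a$ is obtained from $(\pm1,0)$ and $(0,\pm1)$ by $O(\log L)$ doublings
and additions. Each application of $R$ multiplies degrees by at most a constant. So
$h((b-a)(z))$ is a quotient of integer polynomials of degree at most $L^C$ in a fixed
finite set of quantities. These are the coordinates of $y(\pm z_1)$, $y(\pm z_2)$ and
the coefficients of $R$ and $H$.

Multiply by the product of the denominators for all $a\ne b$ in $A$. Every $F_S$
becomes an integer polynomial of degree at most $L^{C+2}$ in the same quantities.
Thus the $F_S$ span a $\QQ$-space of dimension at most $L^{C'}$, with $C'$
independent of $\nu$.

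Take $\nu+1>C'$ and $L$ large. There is a nontrivial relation $\sum m_SF_S=0$ with
$m_S\in\ZZ$. Let $M$ be the disjoint union of $|m_S|$ copies of each $M_S$, with the
opposite stably complex structure when $m_S<0$. It is a GKM manifold with
$\varphi^T(M)=0$. The weights at a fixed point, taken up to sign, determine the pair
$(S,a)$. So the terms of top degree in $\Pi_\pm$ do not cancel, and $M$ is essential.
\end{proof}

\begin{thm}\label{TB}
A series $f(x)=x+\cdots$ is an elliptic function if and only if its genus is integral
and is rigid on at least one essential GKM manifold.
\end{thm}

\begin{proof}
Sufficiency follows from Theorems \ref{TM} and \ref{Talg}. Conversely, an elliptic
$f$ is a local parameter at the identity of a one-dimensional algebraic group. The
group and the parameter have a smooth model over a finitely generated ring, and this
ring contains the coefficients of the formal group law. The manifold is given by
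Theorem \ref{Tab}.
\end{proof}

\section{Ring of series solutions}\label{S6}

The universal toric genus of $M$ is a series $\sum_\omega g_\omega(M)u^\omega$ with
$g_\omega(M)\in\Omega^U_{2(\nu+|\omega|)}$. Its coefficients are represented by
bundles with fiber $M$. Applying a genus $\varphi$ and substituting $u_i=f(z_i)$
gives $\varphi^T(M)$; see \cite{BPR} and \cite[Chapter 9]{BP}.

Let $I_M$ be the ideal generated by the $g_\omega(M)$ with $\omega\ne0$. A genus is
rigid on $M$ exactly when it factors through $\Omega^U/I_M$.

\begin{thm}\label{Tfg}
A GKM manifold $M$ is nondegenerate if and only if the ring $(\Omega^U/I_M)[1/N]$ is
finitely generated for some positive integer $N$.
\end{thm}

\begin{proof}
Put $m_k=p$ if $k+1$ is a power of a prime $p$, and $m_k=1$ otherwise. Let $s_k$ be
the characteristic number given by the sum of the $k$th powers of the Chern roots. By
the theorem of Milnor and Novikov, $s_k/m_k$ identifies the indecomposable quotient
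of $\Omega^U_{2k}$ with $\ZZ$.

Apply the localization formula to $x/f(x)=1+\epsilon x^k$ and take the part linear in
$\epsilon$. For $k>\nu$ this gives
\[
 S_k:=\sum_{|\omega|=k-\nu}s_k(g_\omega(M))\,z^\omega
 =\sum_{\alpha\in W}\alpha^kA_\alpha^\pm,\qquad\pm=(-1)^k .
\]
So the ring is finitely generated if and only if, for all large $k$ and all primes
$p\nmid N$, the integer polynomial $S_k/m_k$ is nonzero modulo $p$.

Suppose that $B_{d,s}=0$ with $(d,s)\ne(1,-1)$. Substitute
$z'=z^p=(z_1^p,\dots,z_r^p)$. For all large $p$ we get $S_{dp+s}\equiv0\pmod p$,
while $p\nmid m_{dp+s}$. So the ring is not finitely generated for any $N$.

Now let $M$ be nondegenerate. We prove that $S_k/m_k\not\equiv0\pmod p$ for $k>2m^2$
and large $p$. Here and below, the lower bound for $p$ depends only on $M$.

Put $\Delta=\prod_{\alpha\in W}\alpha$. The $a_\alpha^\pm=\Delta A_\alpha^\pm$ are
integer polynomials of degree less than $m$. By Lemma \ref{Less}, for each sign they
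are not all zero. Choose a line $z=\xi+t\xi'$, with $\xi,\xi'\in\ZZ^r$, on which
\[
 \alpha=\alpha(\xi)(1+\lambda_\alpha t),\qquad\alpha(\xi)\ne0,
\]
the $\lambda_\alpha$ are distinct and nonzero, and the nonzero $a_\alpha^\pm$ stay
nonzero. These properties persist modulo large $p$. Suppose that $S_k\equiv0\pmod p$.

\emph{Step 1. We have $k=s+pb$ with $-m<s\leqslant2m^2$ and $b\geqslant1$.}
Otherwise $k=s+pb$ with $2m^2<s\leqslant p-m$ and $b\geqslant0$. On the line we have
$\sum\alpha^{pb}\cdot\alpha^sa_\alpha^\pm=0$ over $\mathbb F_p$. Here $\alpha^{pb}$
is a polynomial in $t^p$, and $\deg\alpha^sa_\alpha^\pm<p$. The terms of degree at
least $pb$ give a nontrivial linear relation between the nonzero polynomials
$\alpha^sa_\alpha^\pm$.

Take a minimal dependent subset, with $l+1\leqslant m$ elements. The Wronskians of
its $l$-element subsets are proportional. They are nonzero, since the degrees are
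less than $p$. Such a Wronskian has degree at most $l(s+m)$ and is divisible by
$\alpha^{s-l}$ for $l+1$ different $\alpha$. Thus $(l+1)(s-l)\leqslant l(s+m)$. This
gives $s\leqslant2m^2$, a contradiction.

\emph{Step 2. The number $k+1$ is a power of $p$.}
Let $b=\sum b_ip^i$ be the expansion in base $p$, and put $d=\sum b_i$. Then
$k\equiv d+s\pmod2$. The polynomials $Q_\alpha=\Delta^m\alpha^sa_\alpha^\pm$ have
degree less than $p$, and in $\mathbb F_p[z]$ we have
\[
 \sum_\alpha Q_\alpha(z)\prod_i\alpha\big(z^{p^{i+1}}\big)^{b_i}=0 .
\]
By uniqueness of expansions in base $p$, this remains true when the $z^{p^{i+1}}$ are
replaced by independent vectors. Since $b_i<p$, we can polarize:
\[
 \sum_\alpha Q_\alpha(z)\,\alpha(z^{(1)})\cdots\alpha(z^{(d)})=0 .
\]

If $d\geqslant m$, we can choose the $z^{(j)}$ so as to kill all terms except any
given one. Then all $a_\alpha^\pm$ vanish modulo $p$, which is false. So $d<m$.
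Setting all $z^{(j)}=z'$ gives $\Delta^{m+1}B_{d,s}\equiv0\pmod p$. Only finitely
many pairs $(d,s)$ are possible here. For large $p$ nondegeneracy therefore forces
$(d,s)=(1,-1)$, and $k+1$ is a power of $p$.

\emph{Step 3. If $q=k+1$ is a power of $p$, then $S_k\not\equiv0\pmod{p^2}$.}
On the line put $c_\alpha=\Delta a_\alpha^+/\alpha$. These polynomials have degree at
most $2m$, and $\Delta^2S_k=\sum\alpha^qc_\alpha$. The identity $B_{1,-1}=0$ gives
$\sum\alpha(\xi)c_\alpha=0$. Put $\tau=t^{q/p}$. Modulo $p^2$ we have
\[
 (1+\lambda_\alpha t)^q\equiv(1+\lambda_\alpha\tau)^p,\qquad
 \alpha(\xi)^q\equiv\alpha(\xi)(1+p\gamma_\alpha),\quad\gamma_\alpha\in\ZZ .
\]
So if $p^2$ divides $S_k$, then
\begin{equation}\label{logs}
 \sum_\alpha\alpha(\xi)\,c_\alpha(t)\Big(\gamma_\alpha+
 \sum_{l=1}^{p-1}\frac{(-1)^{l-1}}l\lambda_\alpha^l\tau^l\Big)\equiv0\pmod{(p,t^q)}.
\end{equation}

If $q>p$, then different powers of $\tau$ contribute to different powers of $t$.
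Hence $\sum\alpha(\xi)\lambda_\alpha^lc_\alpha\equiv0$ for $l=1,\dots,m$. By the
Vandermonde determinant all $c_\alpha$ vanish modulo $p$, which is false.

Let $q=p$. The function $\sum\alpha(\xi)c_\alpha(t)\log(1+\lambda_\alpha t)$ has a
branch point, so it is not a polynomial. Fix a nonzero Taylor coefficient of it in
some degree greater than $2m$. For large $p$ this coefficient is nonzero modulo $p$,
and it is a coefficient of the left side of \eqref{logs}. This is again a
contradiction.
\end{proof}

The proof of finite generation used only the $B_{d,s}$ with $d\leqslant m$ and
$-m<s\leqslant2m^2$. So these finitely many functions decide nondegeneracy. Each of
them depends on just two vectors. Hence a nondegenerate manifold stays nondegenerate
when the action is restricted to a generic subtorus of rank two.

\begin{thm}\label{TA}
If a complex genus is rigid on one nondegenerate GKM manifold, then its exponential
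is an elliptic function.
\end{thm}

\begin{proof}
The genus is integral by Theorem \ref{Tfg}, and the manifold is essential by Lemma
\ref{Less}. Apply Theorem \ref{TB}.
\end{proof}

\section{Classification for the Hirzebruch functional equation}\label{S7}

We say that $a_1,\dots,a_n\in\ZZ^2$ are in \emph{general position} if the forms
$a_j-a_i$, $i<j$, are pairwise linearly independent and
\begin{equation}\label{gp}
 \sum_i\prod_{j\ne i}(a_j-a_i)^l\ne0\qquad\text{for all }l\geqslant1 .
\end{equation}
An example for $n\geqslant3$ is $a_j=(j,B^j)$ with $B$ large. The slopes are
distinct, and at $z=(0,1)$ the term $i=n$ of \eqref{gp} outweighs all the others
together.

An elliptic function of level $N$ with lattice $\Lambda$ is a meromorphic function
$f=x+\cdots$ such that $f^N$ is $\Lambda$-periodic with divisor $N\cdot0-N\cdot\rho$,
where $N$ is minimal \cite{HBJ}.

\begin{thm}\label{TD}
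Let $n\geqslant3$, and let $a_1,\dots,a_n$ be in general position. For a series
$f=x+\cdots$ the following are equivalent:
\begin{enumerate}
\item equation \eqref{Hfe} holds on the plane $z_j=a_j(z)$, $z\in\CC^2$;
\item equation \eqref{Hfe} holds identically;
\item $f$ is one of the following functions:
\begin{itemize}
\item the Todd function $(e^{ax}-e^{bx})/(ae^{bx}-be^{ax})$ with $a\ne b$;
\item $x/(1+ax)$;
\item an elliptic function of level $N$ with $N\mid n$;
\item $e^{(1-2k/n)\eta x}\sh(\eta x)/\eta$ with $\eta\ne0$ and $k=1,\dots,n-1$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1). The first three families in (3) solve \eqref{Hfe} by
\cite[Sections 2 and 6]{Bu}. For the last one, rescale $x$ so that
$h=e^{kx/n}/(e^x-1)$. Then $\prod_jh(z_j-u)$ is $2\pi i$-periodic in $u$ and decays
as $\operatorname{Re}u\to\pm\infty$. Its residues sum to zero, which is \eqref{Hfe}
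with $c=0$.

Assume (1). Number the points so that $[a_1,a_2]$ is an edge of their convex hull.
Put $\theta=a_2-a_1$ and $\beta_j=a_j-a_1$ for $j\geqslant3$. For a suitable integer
vector $\xi\in\ker\theta$, the integers $b_j=\beta_j(\xi)$ are positive and distinct.
So Lemma \ref{Ledge} applies to $\CC P^{n-1}$ with this action of $T^2$, with all
$k_j=1$. By Theorem \ref{TA} the function $h$ is elliptic.

\emph{The poles of $h$ are quasi-periods.} The terms of the equation that contain
$\pm\theta$ are
\begin{equation}\label{two}
 h(\theta)\prod_{j\geqslant3}h(\beta_j)+h(-\theta)\prod_{j\geqslant3}h(\beta_j-\theta).
\end{equation}
Let $\omega$ be a pole of $h$, and put $\psi(x)=h(x)/h(x-\omega)$. The poles of
\eqref{two} along the line $\theta=\omega$ must cancel. Hence
$\prod_j\psi(b_jx+c_j)$ is constant for some $c_j\in\CC$. We claim that $\psi$ is
constant.

If $\psi$ is doubly periodic and nonconstant, take a shortest nonzero frequency in
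the Fourier series of $\log|\psi|$. Its multiple by $\min b_j$ occurs in only one
term of $\sum\log|\psi(b_jx+c_j)|$, which is impossible.

If $\psi$ is rational in $e^{\lambda x}$, expand
$\log\psi=Ax+\sum_{l\geqslant0}A_le^{-l\lambda x}$ as $\lambda x\to+\infty$. Then
$A\sum b_j=0$, and the same argument gives $A_l=0$ for $l\geqslant1$.

If $\psi$ is rational, expand $\log\psi=A\log x+\sum_{l\geqslant0}A_lx^{-l}$. Then
$A=0$. The first nonzero $A_l$ with $l\geqslant1$ would give $\sum b_j^{-l}=0$, which
is impossible.

Thus $h(x+\omega)=\kappa(\omega)h(x)$ for every pole $\omega$. Conversely, every
$\omega$ with this property is a simple pole. So the poles are simple and form a
discrete group $\Lambda$ with a character $\kappa$. The residue of \eqref{two} now
gives $\kappa=\kappa^{-1}\kappa^{-(n-2)}$, that is $\kappa^n=1$. There are three
cases.

\emph{Case $\operatorname{rk}\Lambda=2$.} The function $h'/h$ is $\Lambda$-periodic,
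so $h$ has exactly one zero modulo $\Lambda$. Hence $f$ is an elliptic function of
level $N$, where $N\mid n$ is the order of $\kappa$.

\emph{Case $\Lambda=0$.} Then $h$ is rational, and $h-1/x$ is a polynomial. If its
degree $l$ is positive, the highest homogeneous part of the equation contradicts
\eqref{gp}. So $h=1/x+a$.

\emph{Case $\operatorname{rk}\Lambda=1$.} Then $h$ is rational in an exponential.
After rescaling $x$ so that $\Lambda=2\pi i\ZZ$, we have
\[
 h=e^{kx/n}Q(e^x)/(e^x-1),\qquad 0\leqslant k<n,
\]
with a Laurent polynomial $Q$. Define $\mu_\pm$ by $|h(x)|\asymp e^{\mu_\pm|x|}$ for
real $x\to\pm\infty$. If $\mu_\pm\leqslant0$, then $f$ is the Todd function for
$k=0$, and it belongs to the last family for $k>0$. By symmetry it remains to exclude
$\mu_+>0$.

Take a generic real vector $\xi$, and order the numbers $a_i(\xi)$ as
$s_1<\dots<s_n$. On the ray $z=x\xi$, $x\to+\infty$, the $i$th term of the equation
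has size $e^{E_ix}$, where
\begin{gather*}
 E_i=\mu_+\sum_{j>i}(s_j-s_i)+\mu_-\sum_{j<i}(s_i-s_j),\\
 E_{i+1}-E_i=(s_{i+1}-s_i)\big(i\mu_--(n-i)\mu_+\big).
\end{gather*}
Since $E_1>0$, the maximum of the $E_i$ is attained at least twice. If
$\mu_-\leqslant0$, the sequence is strictly decreasing, which is impossible. So
$\mu_->0$. Then the factor $i\mu_--(n-i)\mu_+$ is strictly increasing, and the
maximum can occur only at $i=1$ and $i=n$.

Thus $E_1=E_n$ for all generic $\xi$. This means that
\[
 \mu_+a_{\min}+\mu_-a_{\max}=\frac{\mu_++\mu_-}{n}\sum_ia_i,
\]
where $a_{\min}$ and $a_{\max}$ are the points that minimize and maximize $a_i(\xi)$.
Move $\xi$ across a wall where $a_{\min}$ changes. The point $a_{\max}$ does not
change there, since the convex hull has no parallel edges. This is a contradiction.
\end{proof}

All functions in (3) are Krichever functions or their degenerations
\cite[Sections 5--7]{Bu}. So we also obtain Conjecture 5.5 of \cite{Bu}.

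\begin{cor}
For $n\geqslant3$, every series solution of \eqref{Hfe}, with
$x/f(x)=1+\sum q_kx^k$, satisfies
\[
 ff'''-3f'f''=6q_1(f')^2+12q_2ff'+12q_3f^2 .
\]
\end{cor}

\begin{thebibliography}{99}

\bibitem{An} Y.~Andr\'e, \emph{G-Functions and Geometry}, Vieweg, 1989, Chapter VIII.

\bibitem{Bo} J.-B.~Bost, \emph{Algebraic leaves of algebraic foliations over number
fields}, Publ. Math. IH\'ES 93 (2001).

\bibitem{BT} R.~Bott, C.~Taubes, \emph{On the rigidity theorems of Witten}, J. Amer.
Math. Soc. 2 (1989).

\bibitem{BF} H.~W.~Braden, K.~E.~Feldman, \emph{Functional equations and the
generalised elliptic genus}, arXiv:math-ph/0501011.

\bibitem{BB} V.~M.~Buchstaber, E.~Yu.~Bunkova, \emph{Manifolds of solutions for
Hirzebruch functional equations}, Proc. Steklov Inst. Math. 290 (2015).

\bibitem{BP} V.~M.~Buchstaber, T.~E.~Panov, \emph{Toric Topology}, Amer. Math. Soc.,
2015.

\bibitem{BPR} V.~M.~Buchstaber, T.~E.~Panov, N.~Ray, \emph{Toric genera}, Int. Math.
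Res. Not. (2010), arXiv:0908.3298.

\bibitem{Bu} E.~Yu.~Bunkova, \emph{Hirzebruch functional equation: classification of
solutions}, Proc. Steklov Inst. Math. 302 (2018), arXiv:1803.01398.

\bibitem{Ch} G.~S.~Chernykh, \emph{On rigidity of complex Hirzebruch genera on
$SU$-manifolds}, arXiv:2402.10049.

\bibitem{CC} D.~V.~Chudnovsky, G.~V.~Chudnovsky, \emph{Pad\'e approximations and
Diophantine geometry}, Proc. Nat. Acad. Sci. USA 82 (1985).

\bibitem{ELN} A.~Eremenko, L.~W.~Liao, T.~W.~Ng, \emph{Meromorphic solutions of
higher order Briot--Bouquet differential equations}, arXiv:0707.2898.

\bibitem{HBJ} F.~Hirzebruch, T.~Berger, R.~Jung, \emph{Manifolds and Modular Forms},
Vieweg, 1992.

\bibitem{Kr} I.~M.~Krichever, \emph{Generalized elliptic genera and Baker--Akhiezer
functions}, Math. Notes 47 (1990).

\bibitem{Ma} B.~Malgrange, \emph{Sur le th\'eor\`eme de Maillet}, Asymptotic Anal. 2
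(1989).

\bibitem{Mu} O.~R.~Musin, \emph{On rigid Hirzebruch genera}, arXiv:0809.3063.

\bibitem{Ne} I.~V.~Netay, \emph{Hirzebruch functional equations and Krichever complex
genera}, Mat. Zametki 103 (2018), arXiv:1610.04654.

\bibitem{Oc} S.~Ochanine, \emph{Sur les genres multiplicatifs d\'efinis par des
int\'egrales elliptiques}, Topology 26 (1987).

\bibitem{SS} Y.~Sibuya, S.~Sperber, \emph{Arithmetic properties of power series
solutions of algebraic differential equations}, Ann. of Math. 113 (1981).

\bibitem{To} B.~Totaro, \emph{Chern numbers for singular varieties and elliptic
homology}, Ann. of Math. 151 (2000).

\bibitem{We} A.~Weber, \emph{Four paths from birational geometry to the elliptic
genus}, arXiv:2505.19008.

\end{thebibliography}

\end{document}
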